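\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\MDC}{\textsc{MDC}}
\newcommand{\RBDS}{\textsc{RBDS}}
\newcommand{\ETH}{\textsf{ETH}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\no}{\textsc{No}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}}
\DeclareMathOperator{\cost}{cost}

\title{Short Proofs for the Parameterized Complexity of\\ \textsc{Maximum Degree Contraction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

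\begin{document}
\maketitle

\begin{abstract}
The \textsc{Maximum Degree Contraction} problem asks whether at most $k$ edge contractions can bring the maximum degree of an $n$-vertex graph down to at most $d$. Saurabh and Tale (IPEC 2020) proved three theorems about it. It has no $n^{o(k)}$-time algorithm under the Exponential Time Hypothesis (\ETH), it can be solved in time $2^{\calO(dk)}\cdot n^{\calO(1)}$, and it has no polynomial compression in $k+d$ unless $\collapse$.

We give short proofs of all three theorems, based on one counting observation. Our algorithm has a single branching rule and runs in time $(d+1)^{2k}\cdot n^{\calO(1)}$. This improves both the bound of Saurabh and Tale and the bound $(d+k)^{2k}\cdot n^{\calO(1)}$ of Belmonte, Golovach, van 't Hof, and Paulusma.
\end{abstract}

\section{Introduction}

A graph modification problem asks whether a few local changes can move a given graph into a target class $\calH$. When the changes are edge contractions, the problem is called $\calH$-\textsc{Contraction}. Its \textsf{NP}-hardness for many classes goes back to the 1980s~\cite{AH}, and it has since been studied with the number $k$ of contractions as the parameter. For example, Heggernes et al.~\cite{HHLLP} showed that contraction to a tree is \FPT\ but is unlikely to have a polynomial kernel. This article is about the class of graphs of maximum degree at most $d$.

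\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Maximum Degree Contraction} (\MDC) \hfill \textbf{Parameter:} $k+d$\\
\textbf{Input:} A graph $G$ on $n$ vertices and integers $k,d\ge 0$.\\
\textbf{Question:} Can one contract at most $k$ edges of $G$ so that no degree exceeds $d$?
\end{minipage}}
\medskip

Belmonte et al.~\cite{BGHP} solved \MDC\ in time $(d+k)^{2k}\cdot n^{\calO(1)}$. They also showed that it is \textsf{NP}-hard for each fixed $d\ge2$ and $\mathsf{W}[2]$-hard in the parameter $k$, and they asked whether it has a polynomial kernel in $k+d$. Saurabh and Tale~\cite{ST} continued this work with three main theorems, one of which answers that question. We prove all three at full strength and use no lemma from either paper. The first says that exhaustive search is essentially optimal.

\begin{theorem}[\cite{ST}]\label{thm:eth}
Assuming \ETH, no algorithm decides \MDC\ in time $n^{o(k)}$.
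\end{theorem}

The proof in~\cite{ST} starts from the lower bound for $(k\times k)$-\textsc{Permutation Independent Set}~\cite{LMS} and excludes the unwanted kinds of edges from a solution one at a time. Our proof starts from \ETH\ itself and excludes no edges: we read a hitting set off an arbitrary solution. The ingredients are not new. The step from \textsc{3-Sat} to \textsc{Hitting Set} is the grouping of variables used by P\u{a}tra\c{s}cu and Williams~\cite{PW}. The step to \MDC\ is in the spirit of the $\mathsf{W}[2]$-hardness proof in~\cite{BGHP}, which to our recollection starts from \textsc{Red Blue Dominating Set}. Any polynomial-time reduction from that problem that preserves $k$ also yields Theorem~\ref{thm:eth}, through the lower bound of Chen et al.~\cite{CHKX}.

The second theorem of~\cite{ST} is a running time of $2^{\calO(dk)}\cdot n^{\calO(1)}$. We prove a stronger statement.

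\begin{theorem}\label{thm:fpt}
\MDC\ can be decided in time $(d+1)^{2k}\cdot n^{\calO(1)}$, and hence in time $4^{dk}\cdot n^{\calO(1)}$.
\end{theorem}

The algorithm in~\cite{ST} combines universal sets, a labeled version of the problem, three reduction rules, and an enumeration of colorings. Ours is a plain search tree. It is allowed to merge vertices that are \emph{not adjacent}, and it treats a disconnected merged set as one more defect to branch on. Merging non-adjacent vertices has been studied as a modification operation in its own right~\cite{MST}. Mathur and Tale~\cite{MT} similarly removed $k$ from the base of the running time for \textsc{Labeled Contractibility}, where the target graph is part of the input. We are not aware of an earlier $(d+1)^{\calO(k)}\cdot n^{\calO(1)}$ bound for \MDC. The proof of Theorem~\ref{thm:eth} shows that the exponent cannot be lowered to $o(k)$ under \ETH.

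The third theorem answers the kernelization question.

\begin{theorem}[\cite{ST}]\label{thm:kernel}
If \MDC\ has a polynomial compression in the parameter $k+d$, then $\collapse$.
\end{theorem}

From~\cite{ST} we keep the source problem and two devices: binary trees of logarithmic depth, and a supply of stars too large for a solution to touch them all. The reduction there duplicates the blue vertices, uses two families of stars, establishes five properties of a solution, and ends with an exact accounting of the budget. We pass through \textsc{Steiner Tree} instead. One family of stars and one witness set then suffice, and no exact accounting is needed.

Section~\ref{sec:prelims} fixes notation and gives the counting observation. Sections~\ref{sec:eth}, \ref{sec:fpt}, and~\ref{sec:kernel} prove Theorems~\ref{thm:eth}, \ref{thm:fpt}, and~\ref{thm:kernel}, and can be read in any order. Section~\ref{sec:conclusion} closes with two questions.

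\section{Preliminaries}\label{sec:prelims}

\subsection{Graphs and Contraction}

Graphs are finite and simple, and logarithms have base $2$. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all neighbors of its vertices. We call $X$ \emph{connected} if $G[X]$ is connected.

Let $\calP$ be a partition of $V(G)$. The graph $G/\calP$ has the parts as vertices, and two distinct parts are adjacent if an edge of $G$ joins them. The parts need not be connected. We put
\[
\cost(\calP)=n-|\calP|=\sum_{X\in\calP}(|X|-1).
\]
A partition \emph{refines} another if each of its parts lies inside a part of the other.

Contracting an edge set $F$ produces $G/\calW$, where $\calW$ is the partition into the components of $(V(G),F)$, and $\cost(\calW)\le|F|$. Conversely, if $\calW$ is a partition into connected sets, then $G/\calW$ is obtained by contracting a spanning tree of each part, which takes $\cost(\calW)$ edges.

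\subsection{\textsc{Maximum Degree Contraction}}

By the above, $(G,k,d)$ is a \yes\ instance exactly when $V(G)$ has a partition $\calW$ into connected sets such that $\cost(\calW)\le k$ and $G/\calW$ has maximum degree at most $d$. We call such a partition a \emph{solution} and its parts \emph{witness sets}. Note that the degree of a singleton part $\{v\}$ in $G/\calW$ is at most the degree of $v$ in $G$.

All three proofs rely on the following observation, versions of which appear in~\cite{ST}.

\begin{observation}\label{obs:count}
Let $\calW$ be a solution to $(G,k,d)$ and let $X$ be a subset of a witness set. Then $N[X]$ meets at most $d+1$ witness sets, and $|N[X]|\le d+1+k$.
\end{observation}
\begin{proof}
Let $X\subseteq W\in\calW$. A witness set that meets $N[X]$ is either $W$ or one of its at most $d$ neighbors in $G/\calW$. Together these sets have at most $d+1+\cost(\calW)$ vertices.
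\end{proof}

\subsection{Parameterized Complexity}

We use \ETH~\cite{IP} only through its consequence that \textsc{3-Sat} on $N$ variables cannot be decided in time $2^{o(N)}$. A \emph{polynomial compression} is a polynomial-time algorithm that maps each instance to an equivalent instance of some fixed problem, of size polynomial in the parameter. A polynomial kernel is a special case. See~\cite{book} for background.

\section{A Lower Bound on the Running Time}\label{sec:eth}

In this section we prove Theorem~\ref{thm:eth}. An instance $(U,\calF,k)$ of \textsc{Hitting Set} consists of a non-empty set $U$, a family $\calF$ of non-empty subsets of $U$, and an integer $k$. It asks for at most $k$ elements of $U$ that together meet every set in $\calF$.

\paragraph*{Reduction}
Put $d=|U|+|\calF|$ and build $G$ as follows.
\begin{itemize}
\item[-] Take the elements of $U$ as vertices, and add a vertex $z$ adjacent to all of them.
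\item[-] For each $S\in\calF$, add a vertex $x_S$ adjacent to $z$, to the elements of $S$, and to $d-|S|$ new pendant vertices.
\end{itemize}
Each $x_S$ has degree $d+1$, and all other vertices have degree at most $d$. The graph has at most $(d+1)^2$ vertices.

\begin{lemma}\label{lem:hs}
$(U,\calF,k)$ is a \yes\ instance of \textsc{Hitting Set} if and only if $(G,k,d)$ is a \yes\ instance of \MDC.
\end{lemma}
\begin{proof}
Let $Y$ be a hitting set of size at most $k$. Take the connected set $W=Y\cup\{z\}$ as one part, and leave all other vertices as singletons. The cost is $|Y|\le k$. No pendant vertex of an $x_S$ is adjacent to $W$, so $W$ has degree at most $|U|+|\calF|=d$. Each $x_S$ has two neighbors in $W$, so its degree drops to at most $d$. Hence this partition is a solution.

Conversely, take any solution. Choose one representative from each witness set, with $z$ representing its own, and let $D$ be the set of vertices not chosen. Then $|D|\le k$ and $z\notin D$. For each $S\in\calF$, the set $N[x_S]$ has $d+2$ vertices, and by Observation~\ref{obs:count} at most $d+1$ of them are representatives. So $D$ contains an element of $S$, or $x_S$, or a pendant vertex of $x_S$. Replacing each vertex of the last two kinds by an element of the corresponding set $S$ turns $D$ into a hitting set of size at most $k$.
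\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $\varphi$ be a 3-CNF formula with $N\ge2$ variables. We may assume that its clauses are non-empty and distinct, so there are $\calO(N^3)$ of them. Split the variables into $k=\lceil N/\lceil\log N\rceil\rceil$ non-empty groups of size at most $\lceil\log N\rceil$. Let $U$ be the set of all truth assignments to a single group, so that $|U|\le 2Nk$. The family $\calF$ contains
\begin{itemize}
\item[-] for each group, the set of all assignments to that group, and
\item[-] for each clause, the set of all members of $U$ that make one of its literals true.
\end{itemize}
The $k$ sets of the first kind are disjoint, so a hitting set of size at most $k$ consists of exactly one assignment per group. Such a choice meets all sets of the second kind if and only if it satisfies $\varphi$.

Lemma~\ref{lem:hs} now gives, in polynomial time, an instance $(G,k,d)$ that is a \yes\ instance exactly when $\varphi$ is satisfiable. It has $n,d\le N^{\calO(1)}$ and $k=\Theta(N/\log N)$. An algorithm with running time $n^{o(k)}$, or $(d+k)^{o(k)}\cdot n^{\calO(1)}$, would therefore decide $\varphi$ in time $2^{o(k\log N)}=2^{o(N)}$, contrary to \ETH.
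\end{proof}

\section{A Simpler \FPT\ Algorithm}\label{sec:fpt}

In this section we prove Theorem~\ref{thm:fpt}. The algorithm maintains a partition $\calP$ of $V(G)$. We call a part \emph{bad} if it is disconnected in $G$ or has more than $d$ neighbors in $G/\calP$. Thus a solution is a partition of cost at most $k$ with no bad part.

\paragraph*{Algorithm}
Call the following procedure on the partition into singletons.
\begin{enumerate}
\item If $\calP$ has no bad part, return \yes. Otherwise, if $\cost(\calP)=k$, return \no.
\item Pick a bad part $X$. Let $\calS$ consist of $X$ and any $d+1$ of its neighbors in $G/\calP$, or all of its neighbors if it has fewer.
\item For each pair of distinct parts in $\calS$, adjacent or not, recurse on the partition obtained from $\calP$ by merging the pair. Return \yes\ if some call does, and \no\ otherwise.
\end{enumerate}

\begin{lemma}\label{lem:branch}
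If $\calP$ refines a solution $\calW$, then two of the parts in $\calS$ lie in the same witness set of $\calW$.
\end{lemma}
\begin{proof}
Suppose first that $|\calS|=d+2$. Every part in $\calS$ meets $N[X]$ and lies inside a witness set. By Observation~\ref{obs:count}, at most $d+1$ witness sets meet $N[X]$, so two of these parts lie in the same one.

Otherwise $X$ has at most $d$ neighbors, and all of them are in $\calS$. Since $X$ is bad, it is disconnected. The witness set $W\supseteq X$ is connected, so $W\ne X$ and some edge joins $X$ to a vertex $y\in W\setminus X$. The part containing $y$ is in $\calS$ and, like $X$, lies in $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
The cost starts at $0$, grows by one with each merge, and never exceeds $k$. So if the algorithm returns \yes, it has found a solution.

Now let $\calW$ be a solution. The initial partition refines $\calW$. Suppose that $\calP$ refines $\calW$ and has a bad part. Then $\calP\neq\calW$, so $\cost(\calP)<\cost(\calW)\le k$ and the procedure branches. By Lemma~\ref{lem:branch}, one of the new partitions again refines $\calW$. Following such branches, we reach a partition with no bad part after at most $k$ merges, and the algorithm returns \yes.

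The recursion has depth at most $\min\{k,n\}$. Each call takes polynomial time and makes at most $\binom{d+2}{2}\le(d+1)^2$ further calls. The total time is thus $(d+1)^{2k}\cdot n^{\calO(1)}$. The second bound follows from $d+1\le2^d$.
\end{proof}

\section{No Polynomial Compression}\label{sec:kernel}

In this section we prove Theorem~\ref{thm:kernel}. An instance $(H,R,B,\ell)$ of \textsc{Red Blue Dominating Set} (\RBDS) consists of a bipartite graph $H$ with sides $R$ and $B$, and an integer $\ell$. It asks whether some set of at most $\ell$ vertices of $R$ contains a neighbor of every vertex of $B$. As in~\cite{ST}, the only external result we need is the following.

\begin{proposition}[{\cite{DLS}; see also \cite[Chapter~15]{book}}]\label{prop:rbds}
If \RBDS\ has a polynomial compression in the parameter $|B|$, then $\collapse$.
\end{proposition}

An instance $(H,T,s)$ of \textsc{Steiner Tree} consists of a graph $H$, a non-empty set $T\subseteq V(H)$ of \emph{terminals}, and an integer $s$. It asks for a tree in $H$ that contains $T$ and has at most $s$ edges. Equivalently, it asks for a connected set of at most $s+1$ vertices that contains $T$.

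We first show that \MDC\ expresses \textsc{Steiner Tree} on graphs of small degree. We then show that making the degrees small costs only a logarithmic factor in the size of the graph, which an instance of \RBDS\ can afford.

\paragraph*{Reduction}
Let $(H,T,k)$ be an instance of \textsc{Steiner Tree} in which $H$ has maximum degree at most $4$. Put $d=5k+6$. Obtain $G$ from $H$ by adding $k+2$ disjoint stars with $d-1$ leaves each, and joining the center of every star to every terminal.

\begin{lemma}\label{lem:stars}
$(H,T,k)$ is a \yes\ instance of \textsc{Steiner Tree} if and only if $(G,k,d)$ is a \yes\ instance of \MDC.
\end{lemma}
\begin{proof}
Let $W\supseteq T$ be a connected set of at most $k+1$ vertices in $H$. Take $W$ as one part, and leave all other vertices as singletons. The part $W$ has degree at most $4(k+1)+(k+2)=d$. Each center is adjacent to $W$ and its own $d-1$ leaves, and every other vertex has degree at most $4$. Hence this partition is a solution.

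Conversely, take any solution. It arises by contracting at most $k$ edges, and no edge of $G$ meets two stars. So in some star every vertex is a singleton witness set. The center of this star has $d-1$ leaves as neighbors, so it is adjacent to at most one further witness set. Therefore all terminals lie in one witness set $W$.

If $W$ contained a center, then $N[W]$ would contain the $d-1$ leaves of that center, all $k+2$ centers, and a terminal. These are $d+k+2$ vertices, contradicting Observation~\ref{obs:count}. So $W$ contains no center. As it is connected and contains $T$, it contains no leaf of a star either. Thus $W$ is a connected set in $H$ that contains $T$, and $|W|\le k+1$ because the cost is at most $k$.
\end{proof}

The next lemma uses the familiar idea of replacing vertices by binary trees; see~\cite{CJPP,ST} for related constructions. We make the original edges so long that the edges inside these trees do not affect the count.

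\begin{lemma}\label{lem:degree}
Let $(H,T,s)$ be an instance of \textsc{Steiner Tree} and let $h=\lceil\log|V(H)|\rceil$. In time polynomial in $|V(H)|+s$ one can construct an equivalent instance $(H',T,k)$ in which $H'$ has maximum degree at most $4$ and $k=s(2hs+2h+1)$.
\end{lemma}
\begin{proof}
Put $L=2hs+1$, so that $k=s(L+2h)<(s+1)L$. Replace each vertex $v$ by a balanced binary tree $Q_v$ whose nodes are the root $v$ and one node $v_e$ for each edge $e$ at $v$. This tree has at most $|V(H)|$ nodes, so its depth is at most $h$. Replace each edge $e=uv$ by a path $P_e$ from $u_e$ to $v_e$ with $L$ edges and new inner vertices. The resulting graph $H'$ has maximum degree at most $4$.

The ends of any edge of $H$ are joined in $H'$ by a path with at most $L+2h$ edges. So a tree in $H$ that contains $T$ and has at most $s$ edges gives a connected subgraph of $H'$ that contains $T$ and has at most $k$ edges.

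Conversely, let $Y$ be a tree in $H'$ that contains $T$ and has at most $k$ edges. Let $E_0$ be the set of edges $e$ of $H$ for which $Y$ contains all of $P_e$. Since $k<(s+1)L$, we have $|E_0|\le s$. A path in $Y$ between two terminals can pass from one tree $Q_u$ to another only by traversing a whole path $P_e$. Hence $T$ lies in one component of $(V(H),E_0)$, and a spanning tree of that component has at most $s$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $(H,R,B,\ell)$ be an instance of \RBDS. We may assume that $\ell\le|B|$, since one neighbor per vertex of $B$ is enough. Keeping only one vertex of $R$ for each neighborhood, we may also assume that $|R|\le2^{|B|}$.

Following~\cite{DLS}, obtain $H^+$ by adding a vertex $z$ adjacent to all of $R$, and put $T=B\cup\{z\}$ and $s=|B|+\ell$. For $R'\subseteq R$, the set $T\cup R'$ is connected in $H^+$ if and only if every vertex of $B$ has a neighbor in $R'$. It has at most $s+1$ vertices if and only if $|R'|\le\ell$. So $(H^+,T,s)$ is an equivalent instance of \textsc{Steiner Tree}, with $s\le2|B|$ and $|V(H^+)|\le2^{|B|+1}$.

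Apply Lemma~\ref{lem:degree}, in which $h\le|B|+1$, and then Lemma~\ref{lem:stars}. In polynomial time we obtain an equivalent instance $(G,k,d)$ of \MDC\ with $k+d=\calO(|B|^3)$. Composing this reduction with a polynomial compression for \MDC\ gives a polynomial compression for \RBDS\ in the parameter $|B|$. By Proposition~\ref{prop:rbds}, $\collapse$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We derived the three theorems of Saurabh and Tale from the fact that the closed neighborhood of a witness set meets at most $d+1$ witness sets. The same fact gives a single algorithm whose bound subsumes the two earlier, incomparable ones, and whose exponent is optimal under \ETH\ up to a constant factor.

Two questions lie beyond these arguments. Our branching rule chooses a pair among $d+2$ parts; can \MDC\ be solved in time $\calO(d+1)^k\cdot n^{\calO(1)}$? The reduction in Section~\ref{sec:kernel} lets $d$ grow with $k$; does \MDC\ have a polynomial kernel in $k$ for each fixed $d\ge3$?

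\end{document}
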